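\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{Anomalous Coarsening Bounds for the Cahn-Larch\'e System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that elastic misfit can destroy the $t^{-1/3}$ law for the free
energy of a phase-separating alloy. Consider a cubic crystal with soft
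$\langle100\rangle$ directions, dilatational misfit, and any nonzero difference
between the tetragonal shear moduli of the phases. Along every dissipative
solution of the Cahn-Larch\'e system in dimension $d\ge2$, the excess free
energy decays no faster than $t^{-1/(d+2)}$ on time average. The bound is
uniform in the system size and in the interface width, and the static
inequality behind it is sharp. For a ternary alloy with constant elasticity
tensor we obtain relaxation slower than every power of $t$.
\end{abstract}
{\small\noindent
{\bf Mathematics Subject Classification (2020):} Primary: 74N15;
Secondary: 35B40, 35K55, 74N20, 82C26.\\
{\bf Key words:} Cahn-Larch\'e system, coarsening rates, elastic misfit,
higher order laminates, diffuse interface model}

\section{Introduction}

This paper is concerned with the late stage of phase separation in the
Cahn-Larch\'e system
\begin{align}
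\partial_t c&=\Delta\mu &&\text{in }\Omega\times(0,\infty),\label{s1}\\
\mu&=\eps^{-1}F'(c)-\eps\Delta c+W_{,c}(c,\cE(\bu))
 &&\text{in }\Omega\times(0,\infty),\label{s2}\\
\Div W_{,\cE}(c,\cE(\bu))&=0&&\text{in }\Omega\times(0,\infty),\label{s3}
\end{align}
with $c|_{t=0}=c_0$. Here $\Omega=(\R/\Lambda\mathbb Z)^d$, $d\ge2$, is a torus
whose side length $\Lambda$ may be arbitrarily large.

The model goes back to Larch\'e and Cahn \cite{LC}. The unknowns are the
concentration difference $c$, whose mean value $m\in(-1,1)$ is conserved, the
chemical potential $\mu$, and the displacement $\bu$ with strain
$\cE(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$. The function $F$ is a double-well
potential and $\eps$ is the interface width. We consider a crystal of cubic
symmetry whose stress free strain is the dilatation $\frac\beta d\,c\,\mathrm{Id}$.
Its elastic energy density is
\begin{equation}\label{W}
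W(c,\cE)=\frac{\kappa(c)}2(\tr\cE-\beta c)^2+g_1(c)|\cE^\circ|^2
+g_2(c)\sum_{i\ne j}\cE_{ij}^2,\qquad
\cE^\circ:=\Big(\cE_{ii}-\frac{\tr\cE}d\Big)_{i=1}^d .
\end{equation}
Here $\kappa$ is the bulk modulus, and in Voigt notation
$g_1=\frac12(C_{11}-C_{12})$ and $g_2=C_{44}$. Nickel, copper and aluminium
have $g_1<g_2$. The free energy per unit volume is
\begin{equation}\label{FE}
\mathcal F(c,\bu)=\frac1{|\Omega|}\int_\Omega
\Big(\frac\eps2|\nabla c|^2+\frac1\eps F(c)+W(c,\cE(\bu))\Big)dx .
\end{equation}
The \emph{excess energy} $E$ is $\mathcal F$ minus its infimum over all states
with mean $m$ on tori of all sizes.

For constant moduli, Abels and Schaubeck \cite{AS} studied the limit
$\eps\searrow0$, which is a Hele-Shaw problem coupled to elasticity. They used
the method of Alikakos, Bates and Chen \cite{ABC}; for recent progress without
elasticity see \cite{FHLS,New}. Results of this kind stop at the first
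singularity of the limit flow, while the global result of Garcke and Kwak
\cite{GK} gives no rates. Coarsening consists of a long sequence of topological
changes. These theorems therefore leave open the question for which the model
is mostly used: how does the misfit change coarsening?

Without elasticity one expects domains of size $t^{1/3}$ and $E\sim t^{-1/3}$.
Kohn and Otto \cite{KO} proved the half of this law that can hold for all
solutions, namely a time-averaged version of $E\gtrsim t^{-1/3}$. The exponent
is the same for several components \cite{KY} and for small volume fractions
\cite{CNO}. With elasticity the experiments disagree: some alloys follow the
$t^{1/3}$ law, and others slow down or stop. Fratzl, Penrose and Lebowitz
\cite[Section 1.2]{FPL} discuss whether the exponent or only the prefactor is
affected, and mention an interplay of anisotropy and inhomogeneity as a possible
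cause. Slow and glassy coarsening has been seen in simulations by Onuki and
coworkers \cite{NO,ON,OF}. We know of no earlier rigorous coarsening bound in
which elasticity changes the exponent.

We assume that $g_1<g_2$ and that $g_1$ takes different values in the two
phases. Both differences may be arbitrarily small. With constants independent of
$\Lambda$ and $\eps$, we prove the following.
\begin{enumerate}
\item Every dissipative solution with well mixed initial value satisfies
$E\gtrsim t^{-1/(d+2)}$ on time average. The exponent is $1/4$ in the plane and
$1/5$ in space. Moreover $E(t)\gtrsim(1+tE(0))^{-1/(d+1)}$ at almost every time,
so for $d=3$ the $t^{-1/3}$ law fails even without averaging.
\item For every large $h$ there is a class of initial values with domain size $h$,
defined by two inequalities, for which the domain size stays comparable to $h$
up to time $h^{d+2}$. The classical time scale is $h^3$.
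\item Even the ground state is not fully coarsened. Its domain size is of order
$\Lambda^{2/(d+1)}$.
\end{enumerate}
We also give a ternary system with constant elasticity tensor in which
$E(t)\ge\exp(-C\sqrt{\log t})$ for large $t$.

Like the bound in \cite{KO}, the first statement is one-sided and concerns the
energy. It bounds the domain size whenever the interfacial energy is a fixed
fraction of $E$. It does not exclude solutions whose domains grow faster while
their elastic energy fails to relax. We show that the estimate is optimal as a
uniform statement. We do not prove that a fixed well mixed initial value attains
the rate.

The mechanism is the following. After adding a null Lagrangian, $E$ becomes a
sum of nonnegative terms. These can all be small only for a pattern with $d$
nested length scales, and consecutive scales differ by a factor of at least
$E^{-1/2}$, up to a constant. The interfacial energy is determined by the finest
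scale, but mass has to diffuse across the coarsest one.

Several ingredients are known. The use of null Lagrangians is the translation
method; see \cite{Gr,CB} for two-phase energies with unequal moduli. Branched
laminates are due to Kohn and M\"uller \cite{KM}. Static scaling laws for
laminates of higher order were proved by Kohn and Wirth \cite{KW} and by
R\"uland and Tribuzio \cite{RT1,RT2}. The latter papers treat finitely many
matrix wells, including Tartar's square, by an iteration over scales in Fourier
space, and our static exponents correspond to theirs. In our problem the soft
phase has a whole hyperplane of zero energy states. We iterate in physical
space and use independent random variables. The passage from a static inequality
to a time-averaged bound is the argument of \cite{KO}.

The paper is organized as follows. Section \ref{secpre} contains the assumptions
and the formula for $E$. In Section \ref{secscale} we prove the separation of
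scales. In Section \ref{secconstr} we construct states which show that it is
sharp. The main results are stated and proved in Section \ref{secmain}.

\section{Preliminaries}\label{secpre}

\subsection{Notation and Basic Assumptions}

We write $\langle g\rangle$ for the mean value over $\Omega$ and
$\|g\|_q=\langle|g|^q\rangle^{1/q}$. For $\ell>0$ let
\[
A_\ell g(x)=\ell^{-d}\int_{(0,\ell)^d}g(x+y)\,dy .
\]
These operators are contractions on every $L^q$. They commute with each other and
with derivatives, and
\begin{equation}\label{Al}
\|\partial_iA_\ell g\|_q\le2\ell^{-1}\|g\|_q,\qquad
\|A_\ell g-g\|_1\le\sqrt d\,\ell\,\|\nabla g\|_1 .
\end{equation}
The second estimate extends to functions of bounded variation.

Until the end of Subsection \ref{subbin} we assume the following.
\begin{itemize}
\item[(A1)] $F\in C^2(\R)$ is positive except for $F(\pm1)=0$. Moreover
$F''(\pm1)>0$ and $\liminf_{|c|\to\infty}F(c)/c^2>0$.
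\item[(A2)] $\beta\neq0$. The functions $\kappa,g_1,g_2\in C^1(\R)$ are positive
and have constant values $\kappa^\pm,g_1^\pm,g_2^\pm$ on $\{\pm c\ge\frac12\}$.
\item[(A3)] With $\gamma:=g_1^-$ we have $g_1^+>\gamma$, and $g_1(c)\ge\gamma$,
$g_2(c)>\gamma$ for all $c$.
\end{itemize}
For monotone interpolations, (A3) holds if $g_1^\pm<g_2^\pm$ and
$g_1^+\ne g_1^-$, after replacing $c$ by $-c$ if necessary. The constants
$C,\eta,\eps_0$ depend only on $d,m,F$ and $W$, never on $\eps$ or $\Lambda$.

A \emph{state} is a pair $(c,\bu)\in H^1(\Omega)\times H^1(\Omega;\R^d)$ with
$\langle c\rangle=m$ and finite energy. We set
\[
\chi=\min\{1,\max\{0,c+\tfrac12\}\},\qquad P=\langle|\nabla\chi|\rangle .
\]
By the coarea formula, $P$ is the area per unit volume of $\{c=z\}$, averaged
over $|z|<\frac12$. We call $1/P$ the \emph{domain size}.

\begin{defi}\label{defsol}
A weak solution of \eqref{s1}--\eqref{s3} is called dissipative if there is a
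null set $N\subset(0,\infty)$ such that, for all $0\le s<t$ outside $N$, the pairs
$(c(s),\bu(s))$ and $(c(t),\bu(t))$ are states and
\begin{equation}\label{diss}
c(t)-c_0=\Div\int_0^t\nabla\mu\,d\tau,\qquad
E(t)+\frac12\int_s^t\|\nabla\mu\|_2^2\,d\tau\le E(s).
\end{equation}
\end{defi}

Smooth solutions are dissipative. The factor $\frac12$ is the one produced by
implicit time discretization, by which Garcke \cite{Ga} constructs global weak
solutions. We use no property of a solution other than \eqref{diss}. From
\eqref{Al} and \eqref{diss} we obtain, for $t\notin N$,
\begin{equation}\label{transport}
\|A_\ell c(t)-A_\ell c_0\|_2\le\frac{C}{\ell}S(t),\qquad
S(t):=\int_0^t\|\nabla\mu\|_2\,d\tau\le\sqrt{2tE(0)} .
\end{equation}

\subsection{A Formula for the Excess Energy}

Let $\omega=\frac12(\nabla\bu-\nabla\bu^T)$. Integration by parts gives
$\langle(\Div\bu)^2\rangle=\langle|\cE|^2-|\omega|^2\rangle$. Hence
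\begin{align}
\langle|\nabla\bu|^2\rangle&=\langle(\Div\bu)^2+2|\omega|^2\rangle,\label{null1}\\
\langle|\cE^\circ|^2\rangle&=\Big\langle(1-\tfrac1d)(\Div\bu)^2
-\sum_{i\ne j}\cE_{ij}^2+|\omega|^2\Big\rangle.\label{null2}
\end{align}
We will substitute \eqref{null2} for the part $\gamma|\cE^\circ|^2$ of $W$. This
leads to the potential
\[
\Psi(c,s)=\eps^{-1}F(c)+\tfrac12\kappa(c)(s-\beta c)^2+\gamma(1-\tfrac1d)s^2 ,
\]
to which we apply the common tangent construction.

\begin{lemma}\label{lemtangent}
There is $\eps_0\in(0,1]$ such that for $\eps\le\eps_0$ there are an affine
function $\Psi_0$, points $(c_\pm,s_\pm)$ and numbers $\theta,\lambda$ with
\[
m=\theta c_++(1-\theta)c_-,\qquad s_+=(1-\theta)\lambda,\qquad s_-=-\theta\lambda,
\]
$|c_\pm\mp1|\le\frac14$, and $\theta,\,1-\theta,\,|\lambda|\in[C^{-1},C]$, such
that $\Phi:=\Psi-\Psi_0$ satisfies
\begin{align}
\Phi(c,s)&\ge C^{-1}\min_\pm\big(\eps^{-1}|c-c_\pm|^2+|s-s_\pm|^2\big)
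&&\text{for all }(c,s),\label{Philow}\\
\Phi(c,s)&\le C\min_\pm\big(\eps^{-1}|c-c_\pm|^2+|s-s_\pm|^2\big)
&&\text{if }|c|\le2.\label{Phiup}
\end{align}
\end{lemma}

\begin{proof}
The convex envelope of $\Psi$ is nonnegative. It is at most $C$ on $[-1,1]^2$,
because this holds at the corners. Let $\Psi_0$ be a supporting affine function
of the envelope at the interior point $(m,0)$. Its coefficients are bounded by
$C$. Thus
\[
\Phi\ge0,\qquad \Phi(c,s)\ge\eps^{-1}F(c)+C^{-1}s^2-C(1+|c|).
\]
The function $\Phi$ grows at least quadratically and its convex envelope vanishes
at $(m,0)$. Hence $(m,0)$ is a convex combination of zeros of $\Phi$.

Fix $0<\delta_0\le(1-|m|)/4$ such that $F''>0$ on the strips
$|c\mp1|\le\delta_0$. For small $\eps$ we have
$\Phi\ge C^{-1}(\eps^{-1}(1+c^2)+s^2)$ outside the narrower strips
$|c\mp1|\le\delta_0/2$. On the wider strips $\kappa$ is constant, so
\[
C^{-1}\diag(\eps^{-1},1)\le D^2\Phi\le C\diag(\eps^{-1},1).
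\]
Each strip therefore contains at most one zero. Both contain one, since $(m,0)$
lies in neither. This defines $(c_\pm,s_\pm)$, $\theta$ and $\lambda=s_+-s_-$,
and gives the bounds on $\theta$.

The gradient of $\Phi$ vanishes at both zeros, so $\partial_s\Psi$ has the same
value there. With $M^\pm=\kappa^\pm+2\gamma(1-\frac1d)$ this reads
\[
\lambda\big((1-\theta)M^++\theta M^-\big)=\beta(\kappa^+c_+-\kappa^-c_-),
\]
which gives the bounds on $\lambda$. Estimate \eqref{Philow} follows from
Taylor's formula in the wider strips and from the lower bound outside them.
Estimate \eqref{Phiup}, for either sign, follows from Taylor's formula in the
corresponding strip and from $\Phi\le C(\eps^{-1}+s^2)$ elsewhere.
\end{proof}

From now on $\eps\le\eps_0$. Since $\langle(c,\Div\bu)\rangle=(m,0)$, identity
\eqref{null2} shows that every state satisfies
\begin{multline}\label{squares}
\mathcal F(c,\bu)-\Psi_0(m,0)=\Big\langle\frac\eps2|\nabla c|^2+\Phi(c,\Div\bu)
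+(g_1(c)-\gamma)|\cE^\circ|^2\\
+(g_2(c)-\gamma)\sum_{i\ne j}\cE_{ij}^2+\gamma|\omega|^2\Big\rangle .
\end{multline}
All terms on the right are nonnegative. We take \eqref{squares} as the definition
of $E=E(c,\bu)$. Theorem \ref{thmconstr} shows that its infimum over all tori is
zero, so this agrees with the definition in the introduction. Note that $E>0$ for
every state, since $E=0$ would force $c\equiv m$ and $c\in\{c_-,c_+\}$.

Put
\begin{equation}\label{defG}
a=\frac{1-\theta}d,\qquad G_i=a-\lambda^{-1}\partial_iu_i,\qquad
\sigma(y)=1-\sum_{i=1}^dy_i\quad(y\in\R^d).
\end{equation}
The next lemma says that $G\approx0$ in the hard phase $\{\chi=1\}$ and
$\sigma(G)\approx0$ in the soft phase.

\begin{lemma}\label{lemcoerc}
Every state with $E\le1$ satisfies $\|G\|_2\le C$ and
\begin{align}
P+\langle1_{\{0<\chi<1\}}\rangle&\le CE,\label{c1}\\
\sum_{i\ne j}\|\partial_ju_i\|_2
+\Big\|\Div\bu-\lambda\frac{c-m}{c_+-c_-}\Big\|_2&\le C\sqrt E,\label{c2}\\
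\|\sigma(G)-\chi\|_2+\|\chi G\|_1&\le C\sqrt E.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
On $\{|c|<\frac12\}$ we have $\Phi\ge(C\eps)^{-1}$, and therefore
$\frac\eps2|\nabla c|^2+\Phi\ge C^{-1}|\nabla c|$. This proves \eqref{c1}. The
off-diagonal derivatives are controlled by the last two terms of \eqref{squares}.

The functions $s-\lambda(c-m)/(c_+-c_-)$ and $\theta+s/\lambda-\chi$ are Lipschitz
in $(c,s)$ and vanish at $(c_\pm,s_\pm)$. By \eqref{Philow} their squares are at
most $C\Phi$. Since $\sigma(G)=\theta+\lambda^{-1}\Div\bu$, this proves \eqref{c2}
and the first part of \eqref{c3}. In particular $\|\Div\bu\|_2\le C$, and
\eqref{null1} gives $\|G\|_2\le C$.

On $\{\chi=1\}$ we have $g_1(c)-\gamma=g_1^+-\gamma>0$ and
$|G|^2=\lambda^{-2}|\cE^\circ|^2+\frac1d(\sigma(G)-\chi)^2$. Hence
$\langle1_{\{\chi=1\}}|G|^2\rangle\le CE$. On $\{0<\chi<1\}$ we use \eqref{c1} and
the Cauchy-Schwarz inequality.
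\end{proof}

\section{Separation of Scales}\label{secscale}

In this section we show that a state of small energy has concentration
fluctuations of order one on a scale much larger than its domain size.

\begin{theorem}\label{thmscale}
There is $\eta\in(0,1]$ such that for every state with $E\le\eta$ and every
$\ell>0$
\[
\ell\,P\,E^{\frac{d-1}2}\le\eta\quad\Longrightarrow\quad
\|A_\ell c-m\|_2\ge\eta .
\]
\end{theorem}

For $y\in\R^d$ let $|y|_{(j)}$ be the $j$-th largest of the numbers
$|y_1|,\dots,|y_d|$, and let
\[
\rho_k(y)=\min\{|\sigma(y)|,\,|y|_{(k+1)}\},\qquad k=0,\dots,d-1 .
\]
The function $\rho_k$ is Lipschitz and $\rho_k(y)\le|y|$. It vanishes if and only
if $\sigma(y)=0$ or $y$ has at most $k$ nonzero entries. The following lemma says
that averaging over a product measure increases $k$ by at most one.

\begin{lemma}\label{lemindep}
For every $\tau\in(0,1]$ there is $b(\tau)>0$ with the following property. Let
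$0\le k\le d-2$, and let $X=(X_1,\dots,X_d)$ be a random vector with independent
components. If $\Ex|X|^2\le\tau^{-2}$ and $\rho_{k+1}(\Ex X)\ge\tau$, then
$\Ex\rho_k(X)\ge b(\tau)$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, a real random variable $Z$ with
$|\Ex Z|\ge\tau$ satisfies
\begin{equation}\label{PZ}
\mathbb P(|Z|\ge\tau/2)\ge\frac{\tau^2}{4\,\Ex Z^2}.
\end{equation}
By assumption there is a set $I$ of $k+2$ indices with $|\Ex X_i|\ge\tau$. Thus
$\mathbb P(|X_i|\ge\tau/2)\ge\alpha:=\tau^4/4$ for $i\in I$.

Let $X'$ be independent of $X$ and have independent components. For $i\in I$ let
$X_i'$ have the law of $X_i$ conditioned on $|X_i|\ge\tau/2$, and for $i\notin I$
let it have the law of $X_i$. Let $X^{(j)}$ be $X'$ with its $j$-th component
replaced by $X_j$.

Let $Y$ be any of the vectors $X',X^{(1)},\dots,X^{(d)}$. Its law is at most
$\alpha^{-d}$ times the law of $X$, and at least $k+1$ of its components have
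modulus at least $\tau/2$. With $\phi(s)=\min\{|s|,\tau/2\}$ it follows that
\[
\Ex\phi(\sigma(Y))\le\Ex\rho_k(Y)\le\alpha^{-d}\,\Ex\rho_k(X).
\]
Since $\sigma$ is affine,
\[
\sigma(X)=\sum_{j=1}^d\sigma(X^{(j)})-(d-1)\sigma(X').
\]
The function $\phi$ is even and subadditive, so
$\Ex\phi(\sigma(X))\le(2d-1)\alpha^{-d}\,\Ex\rho_k(X)$.

On the other hand, $|\Ex\sigma(X)|\ge\tau$ and $\Ex\sigma(X)^2\le4d\tau^{-2}$.
Hence \eqref{PZ} gives $\Ex\phi(\sigma(X))\ge\tau^5/(32d)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmscale}]
Let $\nu\in(0,1)$ be a constant to be chosen, and let $\eta\le\nu^d$. For
$k=0,\dots,d-1$ define
\[
\ell_k=\ell\,\big(\sqrt E/\nu\big)^{d-1-k},\qquad
G^k=A_{\ell_k}\cdots A_{\ell_0}G,\qquad r_k=\langle\rho_k(G^k)\rangle .
\]
Then $\ell_{d-1}=\ell$, and the hypotheses give $\ell_0P\le\nu$ and $E\le\nu$.

\medskip\noindent\textbf{Step 1:} We show that $r_0\le C\sqrt\nu$. Let
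$\chi^0=A_{\ell_0}\chi$ and $M=(A_{\ell_0}|G|^2)^{1/2}$. Then $\|M\|_2\le C$ and
\[
|\sigma(G^0)|\le\chi^0+A_{\ell_0}|\sigma(G)-\chi|,\qquad
|G^0|\le(1-\chi^0)^{1/2}M+A_{\ell_0}|\chi G| .
\]
Together with \eqref{c3} this yields
\[
r_0\le\big\langle(1+M)\min\{\chi^0,1-\chi^0\}^{1/2}\big\rangle+C\sqrt E .
\]
Moreover $\min\{\chi^0,1-\chi^0\}\le|\chi^0-\chi|+1_{\{0<\chi<1\}}$. By \eqref{Al}
and \eqref{c1}, the mean of the right-hand side is at most $C(\ell_0P+E)$. The
claim follows from the Cauchy-Schwarz inequality.

\medskip\noindent\textbf{Step 2:} We estimate $r_{k+1}$ in terms of $r_k$. For
$j\ne i$ we have
\[
\partial_jG^k_i=-\lambda^{-1}\partial_iA_{\ell_k}\cdots A_{\ell_0}\partial_ju_i ,
\]
so \eqref{Al} and \eqref{c2} give
\begin{equation}\label{transv}
\|\partial_jG_i^k\|_2\le C\sqrt E/\ell_k=C\nu/\ell_{k+1}.
\end{equation}
Let $y$ be uniformly distributed in $(0,\ell_{k+1})^d$, and put
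$X_i(x,y)=G_i^k(x+y_ie_i)$. For fixed $x$ these random variables are independent.
The points $x+y$ and $x+y_ie_i$ differ only in the directions $j\ne i$. Hence
\eqref{transv} implies
\[
\big\langle\Ex|G^k(\cdot+y)-X(\cdot,y)|^2\big\rangle\le C\nu^2 .
\]
Since $G^{k+1}=\Ex\,G^k(\cdot+y)$, we obtain
\[
\|G^{k+1}-\Ex X\|_2\le C\nu,\qquad \langle\Ex\rho_k(X)\rangle\le r_k+C\nu .
\]
Also $\langle\Ex|X|^2\rangle=\|G^k\|_2^2\le C$.

For every $\tau\in(0,1]$ and every $x$ we have
\[
\rho_{k+1}(\Ex X)\le\tau+\tau\,\Ex|X|^2+\frac{\Ex\rho_k(X)}{\tau b(\tau)} .
\]
Indeed, the left-hand side is at most $(\Ex|X|^2)^{1/2}$. If
$\Ex|X|^2>\tau^{-2}$, it is bounded by the second term. Otherwise it is at most
$\tau^{-1}$, and either it is less than $\tau$ or Lemma \ref{lemindep} applies.
Taking the mean over $x$ gives
\begin{equation}\label{recursion}
r_{k+1}\le C\tau+C\nu+\frac{r_k+C\nu}{\tau b(\tau)}\qquad
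\text{for all }\tau\in(0,1].
\end{equation}

\medskip\noindent\textbf{Step 3:} By Step 1 and $d-1$ applications of
\eqref{recursion}, $r_{d-1}$ is bounded by a function of $\nu$ which tends to zero
as $\nu\to0$. The mean of $G$ is $\ba=(a,\dots,a)$, and
\[
\rho_{d-1}(\ba)=\min\{\theta,a\}\ge C^{-1}.
\]
We fix $\nu$ so small that $r_{d-1}\le\frac12\rho_{d-1}(\ba)$. Then
$\|G^{d-1}-\ba\|_2\ge C^{-1}$.

Now apply \eqref{null1} to $A_{\ell_{d-1}}\cdots A_{\ell_0}\bu$ and use
\eqref{c2}. This gives
\[
\|G^{d-1}-\ba\|_2\le C\|A_\ell c-m\|_2+C\sqrt E .
\]
The theorem follows if $\eta$ is small enough.
\end{proof}

\begin{remark}
The difference $g_1^+-g_1^-$ enters only through \eqref{c3}, but it cannot be
dispensed with. If $g_1$ is constant, then by \eqref{squares} a simple laminate
with normal $e_1$ and period $L$ has $P,E\le C/L$ and $A_Lc=m$. So Theorem
\ref{thmscale} fails in that case.
\end{remark}

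\section{Construction of States with Small Energy}\label{secconstr}

The following theorem shows that the exponent in Theorem \ref{thmscale} is
optimal.

\begin{theorem}\label{thmconstr}
For every $L\ge1$ and every $\Lambda\in L\mathbb N$ there is an $L$-periodic state
with $|c|\le2$ and $E\le CL^{-2/(d+1)}$.
\end{theorem}

We first construct one branched laminate in the spirit of \cite{KM}. Then we nest
such laminates, as is done for other wells in \cite{RT2}.

\subsection{A Branched Laminate}

For $1\le k\le d$ let $\psi=\psi^{(k)}$ be the $1$-periodic function with
\[
\psi(y)=\min\{(1-ka)y,\,a(1-y)\}\quad\text{for }y\in[0,1].
\]
Note that $1-ka\ge\theta>0$.

\begin{lemma}\label{lembranch}
Let $1\le k\le d$, $1/\delta\in\mathbb N$ and $Q=(0,1)^d$. There are an open set
$R\subset Q$ and a Lipschitz function $w$ on $\overline Q$ such that $w=0$ on
$\partial Q$, $|\nabla w|\le C$, $\partial_kw=-a$ in $R$, and
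\begin{align}
|\{x\in Q\setminus R:\partial_kw\ne1-ka\}|
+\sum_{j\ne k}\int_Q|\partial_jw|^2dx&\le C\delta^2,\label{b1}\\
|\{x\in R:\dist(x,\partial R)<r\}|&\le Cr/\delta\quad\text{for all }r>0.\label{b2}
\end{align}
In particular $\Per(R)\le C/\delta$, and
$\int_R\dist(x,\partial R)^{-q}\,dx\le C_q\delta^{-q}$ for $0<q<1$.
\end{lemma}

\begin{proof}
Let $\delta_n=2^{-n}\delta$ and $\psi_n(y)=\delta_n\psi(y/\delta_n)$. The function
$\psi_n$ is the largest one with slopes in $[-a,1-ka]$ that vanishes on
$\delta_n\mathbb Z$. Hence $0\le\psi_{n+1}\le\psi_n\le\delta_n$. Let $n_0\ge0$ be
the smallest integer with $\delta(3/2)^{n_0}\ge1$. Define $V$ on $[0,1]^2$ by
\[
V(y,s)=\begin{cases}
\min\big\{\psi_n(y),\ \psi_{n+1}(y)+\tfrac12\delta_n(3^{n+1}s-1)\big\},
&3^{-n-1}\le s\le3^{-n},\ 0\le n<n_0,\\
3^{n_0}s\,\psi_{n_0}(y),&0\le s\le3^{-n_0}.
\end{cases}
\]
Then $V(\cdot,3^{-n})=\psi_n$, so $V$ is continuous. It vanishes for $s=0$ and for
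$y\in\{0,1\}$. For $s>3^{-n_0}$ we have $\partial_yV\in\{-a,1-ka\}$ almost
everywhere.

In the $n$-th strip, $0\le n\le n_0$, we have
$|\partial_sV|\le C\delta(3/2)^n\le C$. Therefore
\[
\int_{(0,1)^2}|\partial_sV|^2\le C\delta^2\sum_n(3/4)^n\le C\delta^2 .
\]
The last strip has area $3^{-n_0}\le\delta^2(3/4)^{n_0}\le\delta^2$.

For $n<n_0$ we divide the $n$-th strip into $1/\delta_n$ cells of width
$\delta_n\le3^{-n}$. In each cell $V$ is locally affine outside a bounded number
of chords. Let $Z$ be the union of these chords, of the cell boundaries, and of
$\partial[0,1]^2$. It is connected and has length at most
$C+C\sum_n3^{-n}/\delta_n\le C/\delta$. So its $r$-neighbourhood in the square has
area at most $Cr/\delta$. Let $R'$ be the union of those components of
$\{s>3^{-n_0}\}\setminus Z$ on which $\partial_yV=-a$.

Finally let
\[
\pi(x)=\big(x_k,\ \min_{j\ne k}\min\{x_j,1-x_j\}\big),\qquad x\in\overline Q .
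\]
This map is $1$-Lipschitz, and the image of Lebesgue measure under $\pi$ has
density at most $2(d-1)$. Set $w=V\circ\pi$ and $R=\pi^{-1}(R')$. Then \eqref{b1}
follows from the estimates for $V$, and \eqref{b2} follows from
$\pi(\partial R)\subset Z$.

The perimeter bound is obtained by approximating $1_R$ with
$\min\{1,\dist(\cdot,\R^d\setminus R)/r\}$. The last assertion follows from
\eqref{b2} and the layer cake formula.
\end{proof}

\subsection{Proof of Theorem \ref{thmconstr}}

Let $\ba_k=(a,\dots,a,0,\dots,0)$ have $k$ nonzero entries. For $z\in\{0,1\}$ and
$B\in\R^{d\times d}$ put
\[
J(z,B)=\sum_{i\ne j}B_{ij}^2+|\tr B-1+z|+z\sum_iB_{ii}^2 .
\]

\noindent\textbf{Step 1:} We prove the following claim by induction on
$k=0,\dots,d-1$. Let $Q$ be an axis-parallel cube of side $\ell$. Then there are a
set $H\subset Q$ and a Lipschitz map $\varphi\colon\overline Q\to\R^d$ such that
$\varphi=0$ on $\partial Q$, $\varphi_i=0$ for $i>k$, $|\nabla\varphi|\le C$, and
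\begin{equation}\label{cost}
\Per(H)+\int_QJ(1_H,\diag\ba_k+\nabla\varphi)\,dx\le C\ell^{\,d-\frac2{k+2}} .
\end{equation}
Here $\Per$ is the perimeter in $\R^d$.

For $k=0$ take $H=Q$ and $\varphi=0$. For $k\ge1$ and $\ell\le1$ take
$H=\emptyset$ and $\varphi=0$. Now let $k\ge1$, $\ell>1$ and
$\delta=1/\lceil\ell^{1/(k+2)}\rceil$. We rescale $w$ and $R$ from Lemma
\ref{lembranch} to $Q$, keeping the values of $\nabla w$, and set $\varphi_k=w$.

The matrix $\diag\ba_k+e_k\otimes\nabla w$ has trace $1$ on $Q\setminus R$, except
on a set of measure at most $C\delta^2\ell^d$. In $R$ its diagonal is $\ba_{k-1}$.
Its off-diagonal entries lie in row $k$ and contribute at most $C\delta^2\ell^d$
to \eqref{cost}.

If $k=1$ we take $H=R$, whose perimeter is at most $C\ell^d(\delta\ell)^{-1}$. If
$k\ge2$ we decompose $R$ into Whitney cubes $Q'$ of side $\ell(Q')$, and define
$H$ and $\varphi_1,\dots,\varphi_{k-1}$ in each of them by the induction
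hypothesis. Only finitely many of these cubes have side larger than $1$, so
$\varphi$ is Lipschitz. With $q=2/(k+1)<1$, the cubes contribute at most
\begin{equation}\label{whitney}
C\sum_{Q'}\ell(Q')^{d-q}\le C\int_R\dist(x,\partial R)^{-q}dx
\le C\ell^d(\delta\ell)^{-q}.
\end{equation}
In both cases the left-hand side of \eqref{cost} is at most
$C\ell^d(\delta^2+(\delta\ell)^{-2/(k+1)})$. By the choice of $\delta$ this proves
\eqref{cost}.

\medskip\noindent\textbf{Step 2:} On the cell $(0,L)^d$ let
$\varphi_d(x)=L\psi^{(d)}(x_d/L)$. The diagonal matrix
$\diag\ba_d+e_d\otimes\nabla\varphi_d$ equals $\diag\ba_{d-1}$ in a box $R$ whose
sides are comparable to $L$. It has trace $1$ in the rest of the cell.

We fill the Whitney cubes of $R$ by Step 1 with $k=d-1$ and extend periodically.
Let $B=\diag\ba_d+\nabla\varphi$. As in \eqref{whitney}, now with $q=2/(d+1)$ and
$\delta=1$, we get
\begin{equation}\label{total}
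\frac{\Per(H;\Omega)}{|\Omega|}+\langle J(1_H,B)\rangle\le CL^{-\frac2{d+1}} .
\end{equation}
Since $\langle\tr B\rangle=1-\theta$, it follows that
$|\langle1_H\rangle-\theta|\le CL^{-2/(d+1)}$.

In each period we add to $H$, or remove from it, a slab $\{0<x_1<z\}$ with $z$
chosen such that $\langle1_H\rangle=\theta$. This changes $1_H$ on a volume
fraction of at most $CL^{-2/(d+1)}$, and it adds at most $2/L$ to the first term
in \eqref{total}. As $B$ is bounded, \eqref{total} remains valid.

\medskip\noindent\textbf{Step 3:} Set
\[
\bu=-\lambda\varphi,\qquad \bar c=c_-+(c_+-c_-)1_H,\qquad c=A_\eps\bar c .
\]
Then $\langle c\rangle=m$ and $|c|\le2$. By \eqref{Al} we have
$|\nabla c|\le C/\eps$ and
\[
\langle\eps|\nabla c|^2\rangle+\eps^{-1}\|c-\bar c\|_1
\le C\Per(H;\Omega)/|\Omega| .
\]
Moreover $\Div\bu-(s_-+\lambda1_H)=-\lambda(\tr B-1+1_H)$. So \eqref{Phiup} gives
\[
\Phi(c,\Div\bu)\le C\eps^{-1}|c-\bar c|+CJ(1_H,B).
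\]
Finally, $g_1(c)-\gamma\le C(1_H+|c-\bar c|)$ and
$|\cE^\circ|^2\le\lambda^2\sum_iB_{ii}^2\le C$. Hence every term in
\eqref{squares} is bounded by a multiple of the left-hand side of \eqref{total}.
\hfill$\Box$

\section{Main Results}\label{secmain}

\subsection{Binary Cubic Alloys}\label{subbin}

With $\eta$ from Theorem \ref{thmscale}, we define the \emph{mixing length} of
the initial value by
\begin{equation}\label{L0}
L_0=\min\{L\ge1:\ \|A_\ell c_0-m\|_2\le\eta/2\text{ for all }\ell\ge L\}.
\end{equation}
A small perturbation of the uniform mixture has $L_0=1$. If $c_0$ is $L$-periodic
with $L\ge1$ and $|c_0|\le2$, then $|A_\ell c_0-m|\le CL/\ell$, and so
$L_0\le CL$.

\begin{theorem}\label{main}
Assume (A1)--(A3), and let $0<\eps\le\eps_0$ and $\Lambda>0$. Every dissipative
solution of \eqref{s1}--\eqref{s3} has the following properties.
\begin{itemize}
\item[(a)] For $1<p<d+2$ and all $T\ge L_0^{2(d+2)/(d+1)}$,
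\[
\Big(\frac1T\int_0^TE(t)^p\,dt\Big)^{1/p}\ge C_p^{-1}\,T^{-\frac1{d+2}} .
\]
\item[(b)] For almost all $t>0$,
\[
E(t)\ge C^{-1}\big(L_0^2+tE(0)\big)^{-\frac1{d+1}} .
\]
\item[(c)] For almost all $t>0$ with $E(t)\le\eta$, the domain size satisfies
\[
\frac1{P(t)}\le C\,E(t)^{\frac{d-1}2}\big(L_0^2+tE(0)\big)^{\frac12}.
\]
\end{itemize}
The constants do not depend on $\eps$, $\Lambda$ or the solution.
\end{theorem}

\begin{proof}
Let $t\notin N$ and $E(t)\le\eta$. Take $\ell=L_0+C'S(t)$ with a large constant
$C'$. Then \eqref{transport} and \eqref{L0} give $\|A_\ell c(t)-m\|_2<\eta$. By
Theorem \ref{thmscale},
\begin{equation}\label{key}
P(t)\,E(t)^{\frac{d-1}2}\big(L_0+S(t)\big)\ge C^{-1}.
\end{equation}
Since $S(t)\le\sqrt{2tE(0)}$, this proves (c). Using $P\le CE$ in \eqref{key}, we
also get
\begin{equation}\label{key2}
E(t)^{\frac{d+1}2}\big(L_0+S(t)\big)\ge C^{-1}.
\end{equation}
This remains true if $E(t)>\eta$, because $L_0\ge1$. So (b) follows.

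For (a) we argue as in \cite{KO}. By continuity in $T$ we may assume $T\notin N$.
We redefine $E$ on $N$ so that it is nonincreasing. If $S(T)\le L_0$, then
\eqref{key2} gives
\[
E(T)\ge C^{-1}L_0^{-2/(d+1)}\ge C^{-1}T^{-1/(d+2)},
\]
and (a) follows from monotonicity. The same is true if $E(T)\ge T^{-1/(d+2)}$.

In the remaining case, \eqref{key2} gives $S(T)^2\ge C^{-1}E(T)^{-d-1}$. By
\eqref{diss} we have $\|\nabla\mu\|_2^2\le-2E'$ almost everywhere. Since $E^{1-p}$
is nondecreasing,
\[
S(T)^2\le\int_0^TE^p\,dt\int_0^T\frac{-2E'}{E^p}\,dt
\le\frac{2E(T)^{1-p}}{p-1}\int_0^TE^p\,dt .
\]
As $p<d+2$ and $E(T)<T^{-1/(d+2)}$, we conclude that
\[
\int_0^TE^p\,dt\ge C_p^{-1}E(T)^{p-d-2}\ge C_p^{-1}T^{1-\frac p{d+2}} .\qedhere
\]
\end{proof}

\begin{theorem}\label{main2}
Assume (A1)--(A3), and let $0<\eps\le\eps_0$.
\begin{itemize}
\item[(a)] \emph{Optimality.} For every $T\ge C$ there are arbitrarily large tori
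and initial states with $L_0^{2(d+2)/(d+1)}\le T$ and $E(0)\le CT^{-1/(d+2)}$. For
these, the bound in Theorem \ref{main}(a) is attained up to a constant.
\item[(b)] \emph{Persistence of the domain size.} Let $M\ge1$ and $h\ge M/\eta$.
Suppose that a dissipative solution satisfies
\[
E(0)\le M/h,\qquad L_0\le Mh^{(d+1)/2}.
\]
Then $C_M^{-1}h\le1/P(t)\le C_Mh$ for almost all $t\le h^{d+2}$. If $M\ge C$, such
initial states exist whenever $\Lambda\in h^{(d+1)/2}\mathbb N$.
\item[(c)] \emph{Ground states.} If $\Lambda\ge C$, then every minimizer of
$\mathcal F$ among the states on $\Omega$ satisfies
\[
C^{-1}\Lambda^{-\frac2{d+1}}\le E\le C\Lambda^{-\frac2{d+1}},\qquad
C^{-1}\Lambda^{\frac2{d+1}}\le 1/P\le C\Lambda^{\frac2{d+1}} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
For (a), use Theorem \ref{thmconstr} with $L=C^{-1}T^{(d+1)/(2d+4)}$ and the
monotonicity of $E$.

In (b) we have $E(t)\le M/h\le\eta$. The lower bound follows from $P\le CE$. The
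upper bound is Theorem \ref{main}(c), since $L_0^2+tE(0)\le2M^2h^{d+1}$. For the
existence, use Theorem \ref{thmconstr} with $L=h^{(d+1)/2}$.

In (c), Theorem \ref{thmconstr} gives $E\le C\Lambda^{-2/(d+1)}\le\eta$. Since
$A_\Lambda c=m$, Theorem \ref{thmscale} gives $\Lambda PE^{(d-1)/2}>\eta$. Hence
$P\ge C^{-1}\Lambda^{-2/(d+1)}$. The remaining two bounds follow from $P\le CE$.
\end{proof}

\begin{remark}
Theorem \ref{main} also holds in the following two settings.
\begin{enumerate}
\item \emph{The sharp interface model.} Let $c(t)\in BV(\Omega;\{\pm1\})$ satisfy
\eqref{diss}, with the first two terms of \eqref{FE} replaced by a multiple of the
perimeter. Take $c_\pm=\pm1$ and define $\lambda$ by the formula in the proof of
Lemma \ref{lemtangent}. Then $\Phi(\pm1,s)=\frac12M^\pm(s-s_\pm)^2$ for a suitable
affine $\Psi_0$, and the rest of the proof is unchanged.
\item \emph{A clamped cube.} Let $\Omega=(0,\Lambda)^d$, with $\bu=0$ and
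$\partial_nc=\partial_n\mu=0$ on $\partial\Omega$ as in \cite{AS}. After periodic
extension, \eqref{transport} and Lemma \ref{lemcoerc} remain valid. The jumps of
$\chi$ across the faces add at most $d/\Lambda$ to $P$. For small $E$ this is at
most $CP$, by Poincar\'e's inequality.
\end{enumerate}
\end{remark}

\subsection{Relaxation Slower than Any Power}

With one more component the hierarchy of scales can be infinite, even for a
constant elasticity tensor. Let $d=3$ and $0<\eps\le1$. We consider
\eqref{s1}--\eqref{s3} for $c=(c_1,c_2)$ with $\langle c\rangle=0$, where $F'$ is
the gradient of $F$ and
\[
W(c,\cE)=\tfrac12(\cE-\cE^\star(c)):\mathcal C(\cE-\cE^\star(c)),\qquad
\cE^\star(c)=c_1\,e_1\otimes e_1+c_2(e_2\otimes e_3+e_3\otimes e_2).
\]
Here $\mathcal C$ is any constant elasticity tensor that is positive definite on
symmetric matrices, for example an isotropic one. The potential $F\in C^2(\R^2)$
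vanishes on Tartar's square
\[
K=\{\pm(1,3),\ \pm(3,-1)\}
\]
and satisfies $F\ge C^{-1}\dist^2(\cdot,K)$. We define $L_0$ by \eqref{L0}, with
$m=0$ and with $1$ in place of $\eta/2$.

\begin{theorem}\label{main3}
For this system the infimum of $\mathcal F$ over all tori is zero, so that
$E=\mathcal F$. Every dissipative solution satisfies, for almost all $t>0$,
\[
E(t)\ge\exp\Big(-C\sqrt{\log\big(1+L_0^2+tE(0)\big)}\Big),
\]
where $C$ depends only on $F$ and $\mathcal C$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} We use the classical infinite-rank laminate for $K$; see
\cite[Section 2.5]{Mu} or \cite{RT1}. It provides periodic maps
$w^n\colon\R^2\to\R^2$ with uniformly bounded gradients such that
$\dist(\nabla w^n,\{\diag p:p\in K\})\to0$ in measure. By mollification we may
assume that they are smooth. We regard them as functions of $(x_1,x_3)$ and put
\[
\bu=(w_1^n,2w_2^n,0),\qquad c=(\partial_1w^n_1,\partial_3w_2^n).
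\]
Then $\langle c\rangle=0$ and $\langle\eps^{-1}F+W\rangle\to0$ as $n\to\infty$.
For fixed $n$, a dilation of the torus makes the gradient term arbitrarily small.
Hence the infimum is zero.

\medskip\noindent\textbf{Step 2:} Consider a state with $E\le1$. Then
$\|c\|_2\le C$, and $E>0$ because $F(0)>0$. The residual strain
$\mathcal R=\cE(\bu)-\cE^\star(c)$ satisfies $\|\mathcal R\|_2\le C\sqrt E$. Every
strain satisfies the compatibility conditions
\begin{gather*}
\partial_j^2\cE_{11}+\partial_1^2\cE_{jj}=2\partial_1\partial_j\cE_{1j}
\quad(j=2,3),\\
\partial_2\partial_3\cE_{11}+\partial_1^2\cE_{23}
=\partial_1\partial_2\cE_{13}+\partial_1\partial_3\cE_{12}.
\end{gather*}
For the Fourier coefficients they imply
\[
(\xi_2^2+\xi_3^2)|\hat c_1|+\xi_1^2|\hat c_2|\le C|\xi|^2|\hat{\mathcal R}| .
\]
The symbol of $A_\ell$ is bounded by $C/(\ell|\xi|)$. Hence
\begin{equation}\label{tt}
\|\partial_2A_\ell c_1\|_2^2+\|\partial_3A_\ell c_1\|_2^2
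+\|\partial_1A_\ell c_2\|_2^2
\le C\ell^{-2}\|c\|_2\|\mathcal R\|_2\le C\ell^{-2}\sqrt E .
\end{equation}

\medskip\noindent\textbf{Step 3:} For $k\ge0$ let
\[
\ell_k=E^{-k/8},\qquad c^k=A_{\ell_k}\cdots A_{\ell_0}c,\qquad
r_k=\|\dist(c^k,K)\|_2 .
\]
Choose a bounded Lipschitz map $\Pi\colon\R^2\to\R^2$ that equals $p$ on the unit
disc around each $p\in K$. Then $|\Pi(c)-c|\le C\dist(c,K)$ and
$|\nabla(\Pi\circ c)|\le C(\eps|\nabla c|^2+\eps^{-1}F(c))$. As $\Pi$ is bounded,
\eqref{Al} gives $\|A_1\Pi(c)-\Pi(c)\|_2^2\le CE$. Therefore $r_0\le C\sqrt E$.

Next let $X_1,X_2$ be independent real random variables. The points of $K$ have
distinct first coordinates, so $K$ lies on the graph of a Lipschitz function
$\phi$. By independence,
\[
\operatorname{Var}X_2\le\Ex|X_2-\phi(X_1)|^2\le C\,\Ex\dist^2(X,K).
\]
The same holds for $X_1$, and so
\[
\dist^2(\Ex X,K)\le C\,\Ex\dist^2(X,K).
\]
We apply this to $X_1=c_1^k(x+y_1e_1)$ and $X_2=c_2^k(x+y_2e_2+y_3e_3)$, where $y$
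is uniformly distributed in $(0,\ell_{k+1})^3$. By \eqref{tt},
\[
\big\langle\Ex|c^k(\cdot+y)-X|^2\big\rangle^{1/2}
\le C\frac{\ell_{k+1}}{\ell_k}E^{1/4}=CE^{1/8}.
\]
It follows that $r_{k+1}\le C(r_k+E^{1/8})$. Hence $r_k\le C_1^{k+1}E^{1/8}$ for
some constant $C_1\ge2$.

\medskip\noindent\textbf{Step 4:} Let $t\notin N$. We may assume that $E=E(t)$ is
smaller than a fixed constant, since otherwise the assertion holds for large $C$.
Let $k$ be the largest integer with $C_1^{k+1}E^{1/8}\le1$. Then
$k\ge C^{-1}|\log E|$ and $r_k\le1$. All points of $K$ have modulus $\sqrt{10}$,
so
\[
\|A_{\ell_k}c(t)\|_2\ge\|c^k\|_2\ge\sqrt{10}-1>2 .
\]
By \eqref{transport} and the definition of $L_0$, this forces
$\ell_k\le L_0+CS(t)$. Consequently
\[
C^{-1}|\log E|^2\le\log\ell_k\le C\log\big(1+L_0^2+tE(0)\big),
\]
which is the assertion.
\end{proof}

\end{document}
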